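\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\halo}{\mathscr{L}}
\newcommand{\fol}[1]{\textup{F\o l}_{#1}}
\newcommand{\folp}[1]{\textup{F\o l}_{p,#1}}
\newcommand{\shuf}[1]{\mathsf{Shuffler}(#1)}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{F\o lner functions of halo products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

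\begin{document}
\maketitle

\begin{abstract}
Correia and Dumoncel estimated the F\o lner functions of halo products, a family of groups that includes lamplighters and lampshufflers. Their lower bound comes from locating lamplighter graphs in these groups and applying Erschler's isoperimetric inequality. We give a short, self-contained proof of their theorem, in which the lower bound follows from two elementary lemmas on cosets and Erschler's inequality is not needed. The proof does not require distant lamps to commute, and it gives an $\ell^p$ inequality with explicit constants for every $p\ge1$.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 20F65; Secondary 20F69.}

\tableofcontents

\section{Introduction}

The F\o lner function of an amenable group records how large a set must be in order to be almost invariant. It is a quasi-isometry invariant, and it separates many groups that volume growth cannot tell apart. An upper bound only requires a good example of such a set. A lower bound has to deal with all of them, and is usually the hard part. This paper gives a direct proof of such a lower bound for halo products.

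\paragraph{F\o lner functions and profiles.} Let $G$ be a group with a finite generating set $S_G$, and let $p\ge1$. All functions on groups below are non-negative and finitely supported. For a finite subset $S\subset G$, put
\[
\|\nabla_S f\|_p^p:=\sum_{g\in G,\ s\in S}|f(g)-f(gs)|^p,
\]
and write $\nabla$ for $\nabla_{S_G}$. The \textit{$\ell^p$-F\o lner function} and the \textit{$\ell^p$-isoperimetric profile} are
\[
\folp{G}(n):=\inf\bigl\{|\supp f| : f\ne0,\ n\|\nabla f\|_p\le\|f\|_p\bigr\},
\qquad
j_{p,G}(x):=\sup_{0<|\supp f|\le x}\frac{\|f\|_p}{\|\nabla f\|_p}.
\]
The classical F\o lner function $\fol{G}(n)$ is the least size of a non-empty finite set $A\subset G$ with $n|AS_G\setminus A|\le|A|$. We write $u\preccurlyeq v$ if there is $C>0$ such that $u(x)\le Cv(Cx)$ for all large $x$.

\paragraph{Halo products.} Genevois and Tessera~\cite{GT24} defined halo products $\halo H=L(H)\rtimes H$, in which a group of lamps $L(R)$, called a \textit{block}, is attached to each subset $R\subset H$. The axioms are recalled in Section~\ref{sec:halo}. The choice $L(R)=\bigoplus_RF$ gives the wreath product $F\wr H$, and the finitely supported permutations of $R$ give the lampshuffler $\shuf{H}$. The blocks are \textit{consistent} if, for finite $R$, the order of $L(R)$ is finite and depends only on $|R|$. In that case the \textit{lamp growth sequence} is $\Lambda(x):=\max\{|L(R)|:|R|\le x\}$.

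\paragraph{F\o lner functions of halo products.} Erschler~\cite{Ers03,Ers06} estimated the F\o lner functions of wreath products of groups and of graphs. Lampshufflers were studied by Erschler and Zheng~\cite{EZ20} and by Saloff-Coste and Zheng~\cite{SCZ21}, whose lower bounds involve the volume growth of $H$. Correia and Dumoncel~\cite{CD25} then obtained bounds in terms of the F\o lner function of $H$, for a large class of halo products. We prove their main theorem in the following form.

\begin{theoremletter}[see Section~\ref{sec:folner}]\label{th:A}
Let $\halo H$ be a finitely generated halo product over a finitely generated amenable group $H$, and let $p\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $s_0\in S_H$ and the block $L(\{1_H,s_0\})$ is finitely generated, then
\[
\bigl(\fol{L(\{1_H,s_0\})}(x)\bigr)^{\fol{H}(x)/24}\preccurlyeq\folp{\halo H}(x).
\]
\item If the blocks are consistent, then for some $C>0$,
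\[
\folp{\halo H}(x)\preccurlyeq\folp{H}(x)\cdot\Lambda\bigl(C\,\folp{H}(x)\bigr).
\]
\end{enumerate}
\end{theoremletter}

In~\cite[Theorem~D]{CD25}, the group $\halo H$ is assumed to be \textit{naturally generated}, that is, generated by $S_H$ and the blocks $L(\{1_H,s\})$ with $s\in S_H$. Part~(i) is stated there with an unspecified constant in place of $1/24$, and under two more hypotheses: blocks over finite sets are finitely generated, and $\halo H$ is \textit{large-scale commutative}, meaning that blocks over sufficiently distant sets commute. The hypotheses of either part force $\halo H$ to be finitely generated, so Theorem~\ref{th:A} contains that result.

\smallskip

Part~(ii) is a computation with a test function. Part~(i) follows from a more precise inequality.

\begin{theoremletter}[see Section~\ref{sec:lower}]\label{th:B}
Let $G=\halo H$ be a finitely generated halo product over a finitely generated amenable group $H$. Let $T\subset H$ be finite and non-empty, and let $B$ be a finitely generated subgroup of $L(T)$. Choose finite generating sets with $S_H\cup S_B\subset S_G$, and put $\Delta:=|TT^{-1}|$. Then, for all $p\ge1$ and $n>0$,
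\[
\folp{G}(9pn)\ \ge\ \bigl(\folp{B}(n)\bigr)^{\folp{H}(n)/(8\Delta)}.
\]
\end{theoremletter}

For wreath products, taking $T=\{1_H\}$ recovers Erschler's lower bound when $p=1$. For $p=2$ it gives an inequality of the type that Saloff-Coste and Zheng deduced from hers in~\cite{SCZ16}.

\paragraph{Towards the proof of Theorem~\ref{th:B}.} Call a finite subset of $G$ \textit{thick} if it has many points in each coset of $H$ that it meets, and many points in each coset of $B$ that it meets. There are two steps.
\begin{itemize}
\item \textit{The support of an almost invariant function contains a thick set} (Lemma~\ref{lem:exist}). Otherwise, deleting one coset at a time would split the support into a part that is sparse in the cosets of $H$ and a part that is sparse in the cosets of $B$. These two parts are too small to carry the function.
\item \textit{Thick sets are exponentially large} (Lemma~\ref{lem:count}). Several points in one coset of $B$ give as many disjoint subsets, each almost as thick as the original set.
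\end{itemize}

\paragraph{Relation to earlier proofs.} The proof of the lower bound in~\cite{CD25} (see also~\cite{Dum26}) uses large-scale commutativity to build a lamplighter graph over a net in $H$. It shows that the net is quasi-isometric to $H$, partitions $\halo H$ into subgraphs quasi-isometric to that lamplighter graph, and applies~\cite[Theorem~4.3]{Ers06}. None of these steps appears here.

\smallskip

The plan of pruning a set and then counting by induction is due to Erschler~\cite{Ers03}, and versions of it are used in~\cite[Section~2]{EZ20} and~\cite{SCZ21}. In those papers one removes edges from an auxiliary graph or hypergraph, and must bound the total number of edges lost in successive rounds. Here whole cosets are deleted from the support itself. Each coset is then used at most once, so there are no successive losses to estimate. Lemma~\ref{lem:count} adapts the induction of~\cite[Lemma~3]{Ers03}; the new observation is that the intersection axiom of a halo can replace the direct sum structure. Two standard devices are also used: greedy deletion, as in the theory of degenerate graphs~\cite{LW70}, and the truncation that turns a Faber--Krahn inequality into a Nash inequality (see~\cite[Section~2.1]{SCZ16}).

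\paragraph{Consequences for isoperimetric profiles.} The next statement recovers~\cite[Corollary~E and Theorem~A]{CD25}. The upper bounds there involve $j_{1,H}$, and they follow from ours because $j_{p,H}=O(j_{1,H})$ by Lemma~\ref{lem:compare}.

\begin{corollaryletter}[see Section~\ref{sec:profiles}]\label{cor:C}
Let $H$ be an infinite finitely generated amenable group, and let $p\ge1$. Let $\halo H$ be a finitely generated halo product with consistent blocks and $L(H)\neq\{1\}$. Put $\psi(x):=\max\{k\in\mathbb N:k\Lambda(k)\le x\}$. There is $C>0$ such that, for all large $x$,
\[
\tfrac1C\,j_{p,H}\bigl(\tfrac1C\psi(x)\bigr)\le j_{p,\halo H}(x)\le C\,j_{p,H}(C\ln x).
\]
In particular, if $j_{p,H}(cx)=O(j_{p,H}(x))$ for every $c>0$, then
\[
j_{p,H}\Bigl(\frac{\ln x}{\ln\ln x}\Bigr)\preccurlyeq j_{p,\shuf{H}}(x)\preccurlyeq j_{p,H}(\ln x).
\]
\end{corollaryletter}

\paragraph{Plan of the paper.} Sections~\ref{sec:prelim} and~\ref{sec:halo} collect standard facts and definitions. Theorems~\ref{th:A} and~\ref{th:B} are proved in Section~\ref{sec:folner}, and Corollary~\ref{cor:C} in Section~\ref{sec:profiles}. No result from the references is used in the proofs.

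\section{Notation and preliminaries}\label{sec:prelim}

Generating sets are non-empty, and cosets are left cosets. Allowing functions of arbitrary sign would not change the definitions, since passing to $|f|$ does not increase the gradient. F\o lner functions take values in $\{1,2,\dots\}\cup\{\infty\}$, and they are finite for amenable groups. By definition,
\begin{equation}\label{eq:FK}
|\supp f|<\folp{G}(n)\quad\Longrightarrow\quad\|f\|_p\le n\|\nabla f\|_p.
\end{equation}
By the triangle inequality, a change of generating set changes $\|\nabla f\|_p$ by at most a bounded factor. We may therefore choose generating sets freely in Theorem~\ref{th:A} and Corollary~\ref{cor:C}.

\smallskip

The following comparison is well known; see for instance~\cite[Section~2.2]{SCZ16}. It serves only to put our inequalities in the form used in~\cite{CD25}.

\begin{lemma}[Folklore]\label{lem:compare}
Let $G$ be a finitely generated group, let $p\ge1$, and let $\kappa\ge2p|S_G|$. Then
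\[
\fol{G}(n)\le\fol{1,G}(n)\le\folp{G}(\kappa n)\qquad\text{and}\qquad j_{p,G}(x)\le\kappa\,j_{1,G}(x).
\]
\end{lemma}

\begin{proof}
The level sets $A_t:=\{f>t\}$ satisfy $\|f\|_1=\int_0^\infty|A_t|\,dt$ and $\|\nabla f\|_1\ge\int_0^\infty|A_tS_G\setminus A_t|\,dt$, which gives the first inequality. Next, the bound $|u^p-v^p|\le p(u^{p-1}+v^{p-1})|u-v|$ for $u,v\ge0$ and H\"older's inequality give $\|\nabla(f^p)\|_1\le\kappa\|f\|_p^{p-1}\|\nabla f\|_p$. Since $f^p$ has the same support as $f$, and $\|f^p\|_1=\|f\|_p^p$, the other two inequalities follow.
\end{proof}

\section{Halo products and their cosets}\label{sec:halo}

\begin{definition}[\cite{GT24}]
A \textit{halo} over a group $H$ consists of a group $L(H)$ and subgroups $L(R)$, indexed by the subsets $R\subset H$, such that
\[
L(\emptyset)=\{1\},\qquad L(R)\cap L(R')=L(R\cap R'),\qquad L(H)=\bigcup_{R\text{ finite}}L(R).
\]
In particular $L(R)\leqslant L(R')$ when $R\subset R'$. If $H$ acts on $L(H)$ by automorphisms, with $h\cdot L(R)=L(hR)$ for all $h$ and $R$, the associated \textit{halo product} is $\halo H:=L(H)\rtimes H$.
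\end{definition}

The group law is $(\sigma,h)(\tau,k)=(\sigma\,(h\cdot\tau),hk)$, and we regard $H$ and $L(H)$ as subgroups of $\halo H$. Thus, for any $T\subset H$ and any subgroup $B\leqslant L(T)$,
\begin{equation}\label{eq:cosets}
(\sigma,h)H=\{\sigma\}\times H\qquad\text{and}\qquad(\sigma,h)B\subset\sigma L(hT)\times\{h\}.
\end{equation}

\section{Bounds on the F\o lner functions}\label{sec:folner}

\subsection{The upper bound: a test function}\label{sec:upper}

Here we follow~\cite[Proposition~4.1]{CD25}, which is modelled on~\cite[Theorem~6.8]{SCZ21}. Suppose that $\halo H$ is finitely generated and has consistent blocks. The first coordinates of finitely many generators lie in a common block. So there is a finite set $T\subset H$, containing $1_H$, such that the finite set $S_H\cup L(T)$ generates $\halo H$. We use this generating set.

\begin{proposition}\label{prop:upper}
For every function $f\neq0$ on $H$, with support $U$, there is a function $F\ne0$ on $\halo H$ such that
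\[
\frac{\|\nabla F\|_p}{\|F\|_p}=\frac{\|\nabla f\|_p}{\|f\|_p}\qquad\text{and}\qquad|\supp F|\le|U|\cdot\Lambda(|T||U|).
\]
\end{proposition}

\begin{proof}
Put $F(\sigma,h):=f(h)\one_{L(UT)}(\sigma)$. Its support has $|U||L(UT)|$ elements. For $h\in U$ we have $L(hT)\leqslant L(UT)$, so~\eqref{eq:cosets} shows that $F$ is constant on the cosets of $L(T)$. Hence only $S_H$ contributes to $\nabla F$. Now $F$ is a copy of $f$ on exactly $|L(UT)|$ cosets of $H$, and it vanishes on the others. So $\|F\|_p^p=|L(UT)|\,\|f\|_p^p$ and $\|\nabla F\|_p^p=|L(UT)|\,\|\nabla f\|_p^p$.
\end{proof}

Taking $f$ that attains $\folp{H}(x)$ proves Theorem~\ref{th:A}(ii), with $C=|T|$.

\subsection{The lower bound: thick sets}\label{sec:lower}

We now use the notation and hypotheses of Theorem~\ref{th:B}.

\begin{definition}
Let $r,m\ge0$ be real numbers. A non-empty finite set $A\subset G$ is \textit{$(r,m)$-thick} if
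\[
|A\cap gH|>r\quad\text{and}\quad|A\cap gB|>m\qquad\text{for every }g\in A.
\]
\end{definition}

The first lemma uses only the fact that $H$ and $B$ are subgroups of $G$ with $S_H\cup S_B\subset S_G$.

\begin{lemma}\label{lem:exist}
Let $a\le\folp{H}(n)$ and $b\le\folp{B}(n)$ be positive integers. Let $f\neq0$ be a function on $G$ with $9pn\|\nabla f\|_p\le\|f\|_p$. Then $\supp f$ contains an $(a/4,b/2)$-thick set.
\end{lemma}

\begin{proof}
Suppose not. Then every non-empty subset of $\supp f$ has a non-empty intersection of size at most $a/4$ with some coset of $H$, or one of size at most $b/2$ with some coset of $B$. Starting from $\supp f$, delete such intersections one at a time until nothing is left. Put the deleted points in $P$ in the first case, and in $Q$ in the second. A coset is emptied when it is used, so it is used at most once. Hence
\begin{equation}\label{eq:split}
\supp f=P\sqcup Q,\qquad|P\cap gH|\le a/4,\qquad|Q\cap gB|\le b/2\qquad(g\in G).
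\end{equation}

Define thresholds $t_H,t_B\ge0$, constant on the cosets of $H$ and of $B$ respectively, by
\[
t_H(g)^p:=\frac1a\sum_{z\in gH}f(z)^p,\qquad t_B(g)^p:=\frac1b\sum_{z\in gB}f(z)^p.
\]
Put $u_H:=\max(f-t_H,0)$ and $u_B:=\max(f-t_B,0)$. In each coset $gH$, fewer than $a$ points satisfy $f>t_H$, so~\eqref{eq:FK} applies to the function $h\mapsto u_H(gh)$ on $H$. Summing $p$-th powers over the cosets gives
\[
\|u_H\|_p\le n\|\nabla_{S_H}u_H\|_p\le n\|\nabla f\|_p,
\]
where the last step holds because truncating at a constant does not increase differences. In the same way, $\|u_B\|_p\le n\|\nabla f\|_p$.

Finally, put $w:=t_H\one_P+t_B\one_Q$. By~\eqref{eq:split}, we have $f\le u_H+u_B+w$ everywhere, and
\[
\|w\|_p^p=\sum_{g\in P}t_H(g)^p+\sum_{g\in Q}t_B(g)^p\le\Bigl(\frac14+\frac12\Bigr)\|f\|_p^p.
\]
Since $(3/4)^{1/p}\le1-\frac1{4p}$ by Bernoulli's inequality, we obtain the contradiction
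\[
\|f\|_p\le2n\|\nabla f\|_p+\|w\|_p\le\Bigl(\frac2{9p}+1-\frac1{4p}\Bigr)\|f\|_p<\|f\|_p.\qedhere
\]
\end{proof}

The halo structure enters in the second lemma.

\begin{lemma}\label{lem:count}
Every $(r,m)$-thick set $A$ satisfies $|A|\ge M^{r/\Delta}$, where $M:=\lfloor m\rfloor+1$.
\end{lemma}

\begin{proof}
We argue by induction on $\lfloor r/\Delta\rfloor$. Choose $M$ distinct points of $A$ in one coset of $B$. By~\eqref{eq:cosets}, they have the form $(\sigma_1,h),\dots,(\sigma_M,h)$, with $\sigma_i^{-1}\sigma_j\in L(hT)$. If $r<\Delta$, these points already prove the claim. Otherwise, set
\[
N:=L(H\setminus hT),\qquad Y:=H\setminus hTT^{-1},\qquad A_i:=A\cap(\sigma_iN\times Y).
\]
Since $L(hT)\cap N=L(\emptyset)=\{1\}$, the cosets $\sigma_iN$ are distinct, so $A_1,\dots,A_M$ are pairwise disjoint. We check that each $A_i$ is $(r-\Delta,m)$-thick.
\begin{itemize}
\item The set $Y$ omits exactly $\Delta$ elements of $H$. So for $\tau\in\sigma_iN$, the set $A_i$ contains all but at most $\Delta$ of the points of $A$ in the coset $\{\tau\}\times H$. This gives the condition on cosets of $H$. Taking $\tau=\sigma_i$ also shows that $|A_i|>r-\Delta\ge0$.
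\item If $g=(\tau,k)\in A_i$, then $k\in Y$, so $kT$ is disjoint from $hT$ and $L(kT)\leqslant N$. By~\eqref{eq:cosets}, the whole coset $gB$ lies in $\sigma_iN\times Y$. Hence $|A_i\cap gB|=|A\cap gB|>m$.
\end{itemize}
By induction, $|A|\ge\sum_i|A_i|\ge M\cdot M^{(r-\Delta)/\Delta}=M^{r/\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $f\ne0$ satisfy $9pn\|\nabla f\|_p\le\|f\|_p$. Let $a:=\folp{H}(n)$, and let $b\le\folp{B}(n)$ be any positive integer. Since $\lfloor b/2\rfloor+1\ge(b+1)/2\ge\sqrt b$, Lemmas~\ref{lem:exist} and~\ref{lem:count} give
\[
|\supp f|\ge\bigl(\lfloor b/2\rfloor+1\bigr)^{a/(4\Delta)}\ge b^{a/(8\Delta)}.
\]
Take the supremum over $b$ and the infimum over $f$. This also covers the case $\folp{B}(n)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}(i)]
Take $T=\{1_H,s_0\}$ and $B=L(T)$. Then $TT^{-1}=\{1_H,s_0,s_0^{-1}\}$, so $\Delta\le3$. With $\kappa:=2p\max(|S_H|,|S_B|)$, Lemma~\ref{lem:compare} and Theorem~\ref{th:B} give
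\[
\bigl(\fol{B}(x)\bigr)^{\fol{H}(x)/24}\le\bigl(\folp{B}(\kappa x)\bigr)^{\folp{H}(\kappa x)/24}\le\folp{\halo H}(9p\kappa x).
\]
The same chain holds with $\fol{1,B}$ and $\fol{1,H}$ on the left.
\end{proof}

\section{Bounds on the isoperimetric profiles}\label{sec:profiles}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For the lower bound, apply Proposition~\ref{prop:upper} to any $f\ne0$ with $|\supp f|\le\psi(x)/|T|$. The resulting function satisfies $|\supp F|\le\psi(x)\Lambda(\psi(x))\le x$. Hence $j_{p,\halo H}(x)\ge j_{p,H}(\psi(x)/|T|)$ for the generating set of Section~\ref{sec:upper}.

For the upper bound, choose a finite set $T\subset H$ and an element $\beta\neq1$ of $L(T)$. We apply Theorem~\ref{th:B} to $B=\langle\beta\rangle$, with $S_B=\{\beta\}$. A function on $B$ supported at one point has $\|\nabla f\|_p=2^{1/p}\|f\|_p$, so $\folp{B}(n)\ge2$ for all $n\ge1$. Now let $f\ne0$ be a function on $\halo H$ with $|\supp f|\le x$, and put $n:=\|f\|_p/(9p\|\nabla f\|_p)$. If $n\ge1$, Theorem~\ref{th:B} gives $\folp{H}(n)\le8\Delta\log_2x$, and so $n\le j_{p,H}(8\Delta\log_2x)$. Therefore, for large $x$,
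\[
j_{p,\halo H}(x)\le9p\max\bigl\{1,\ j_{p,H}(8\Delta\log_2x)\bigr\}.
\]
This is the required bound, since $j_{p,H}$ is positive and non-decreasing.

Finally, $\shuf{H}$ is generated by $S_H$ and the transpositions of $1_H$ with the elements of $S_H$. It has $\Lambda(k)=k!$, so $\psi(x)\sim\ln x/\ln\ln x$ by Stirling's formula. The assumption on $j_{p,H}$ then absorbs the constants inside its argument.
\end{proof}

\end{document}
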